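\documentclass{amsbook}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{section}{chapter}
\newcommand{\ind}{\downarrow}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\age}{\operatorname{Age}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\NTP}{\mathrm{NTP}_2}
\newcommand{\TP}{\mathrm{TP}_2}

\begin{document}
\title{The Classification of Primitive Binary Homogeneous NTP$_2$ Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\chapter{Introduction}
\section{Homogeneous Structures}

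Fra\"iss\'e showed in the 1950s that a countable homogeneous structure is determined by its finite substructures \cite{Fraisse}. Complete lists are known for a few small languages, among them graphs \cite{LW}, tournaments \cite{LachlanT} and directed graphs \cite{Cherlin}. To treat many languages at once, one can impose a condition from Shelah's classification theory, as Lachlan did with stability \cite{LachlanS}.

In binary languages, two classes beyond the stable one are now understood. The first is that of \emph{simple} structures. Aranda treated complete graphs with edges in three colours, and showed that primitive binary simple structures of SU-rank 1 are random \cite{Aranda}. Koponen removed the rank hypothesis \cite{KopPrim} and then described the imprimitive case \cite{KopAll}. The second class is that of \emph{NIP} structures, which Simon \cite{Simon} and Onshuus and Simon \cite{OS} analysed in terms of linear and circular orders.

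Both classes lie inside $\NTP$, the class of theories without the tree property of the second kind. The ordered random graph is $\NTP$ but neither simple nor NIP. We prove that every primitive binary homogeneous $\NTP$ structure is built in the same way, by placing random colours on a NIP structure.

\begin{definition}
A \emph{binary homogeneous structure} is a countable structure $M$, in a finite relational language of arity at most 2, such that every isomorphism between finite substructures extends to an automorphism. It is \emph{primitive} if $\aut(M)$ is transitive and preserves no proper nontrivial equivalence relation. The types of ordered pairs of distinct points are its \emph{edge colours}.
\end{definition}

Such an $M$ is $\omega$-categorical and eliminates quantifiers. Over a finite set, types are orbits and invariant relations are definable. We write $\age(M)$ for the class of finite structures that embed in $M$.

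\begin{definition}
A relation $R(y,u)$ has the \emph{independence property} on $Y\times U$ if there are arbitrarily large finite $F\subseteq Y$ all of whose subsets have the form $\{y\in F:R(y,u)\}$ with $u\in U$. We then say that $U$ \emph{shatters} $F$. A relation without the independence property is \emph{NIP}.

A formula $\varphi(x,z)$ has $\TP$ if there are tuples $a_{ij}$ ($i,j\in\omega$) such that $\varphi(x,a_{ij})\wedge\varphi(x,a_{ij'})$ is inconsistent for $j\ne j'$, while $\{\varphi(x,a_{i,\eta(i)}):i\in\omega\}$ is consistent for every $\eta:\omega\to\omega$.

A structure is NIP if all its formulas are NIP, and $\NTP$ if none has $\TP$.
\end{definition}

The independence property is symmetric in $Y$ and $U$, and NIP relations are closed under Boolean combinations. We also use Shelah's theorem that an unstable NIP formula yields the strict order property \cite[II.4.7]{Shelah}. The rank in the next statement is recalled in Chapter \ref{ChapGen}.

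\begin{theorem}[Simon {\cite[Theorems 1.2 and 1.3]{Simon}}]\label{ThmSimon}
For each $k$ there are, up to bi-definability, finitely many $\omega$-categorical primitive NIP structures of rank 1 with at most $k$ types of 4-tuples. Each unstable one is distal, and is the image of a $\varnothing$-interpretable finite union of linear or circular orders under a finite-to-one map.
\end{theorem}

\begin{definition}
Let $N$ be a transitive binary homogeneous structure whose age has strong amalgamation. Let $\Theta$ be a finite set with an involution, together with a map onto the edge colours of $N$ which carries the involution to reversal of pairs. Take a member of $\age(N)$ and label each ordered pair of distinct points by an element of $\Theta$ lying over its colour, with the labels of opposite pairs exchanged by the involution. The labelled structures form a strong amalgamation class. Its Fra\"iss\'e limit $N[\Theta]$ is a \emph{random colouring} of $N$.
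\end{definition}

The random graph and the random tournament are random colourings of a pure set. The ordered random graph is a random colouring of $(\mathbb Q,<)$. We identify structures with the same definable relations.

\begin{theorem}\label{ThmA}
An infinite primitive binary homogeneous structure is $\NTP$ if and only if it is a random colouring of an infinite primitive binary homogeneous NIP structure. The NIP structure is unique and has rank 1. In each finite binary language there are only finitely many infinite primitive homogeneous $\NTP$ structures.
\end{theorem}

This contains the primitive classifications of Aranda and Koponen. It rests on an amalgamation theorem that does not require primitivity. Here $\ind$ denotes rank independence.

\begin{theorem}\label{ThmB}
Let $M$ be a binary homogeneous $\NTP$ structure, and let $p(x,y)$ and $q(x,u)$ be types of finite tuples over a finite set $B$. Then the relation
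\[
R_{p,q}(y,u):\qquad \exists x\,\big(p(x,y)\wedge q(x,u)\wedge x\ind_B yu\big)
\]
is NIP.
\end{theorem}

In other words, the Independence Theorem holds modulo NIP formulas. Suppose that $(b,c)$ and $(b',c')$ satisfy the same NIP formulas $\varphi(y;u)$ over $B$, and that $d\ind_B bc$. Then there is $d'\ind_B b'c'$ with $d'b'\equiv_B db$ and $d'c'\equiv_B dc$. Theorem \ref{ThmB} is the analogue of the stability of this relation in simple theories (see \cite{KP,Hrushovski}). An amalgamation theorem in the same spirit holds for pseudo real closed fields \cite{Montenegro}.

\begin{theorem}\label{ThmC}
A binary homogeneous structure is simple if and only if it is $\NTP$ and does not have the strict order property.
\end{theorem}

Whether this holds for arbitrary theories is a standard question about $\NTP$; see \cite{Chernikov}. The closest earlier result is that binary $\mathrm{NSOP}_3$ theories are simple \cite{KRS}. For primitive structures we also verify Chernikov's conjecture that dividing in $\NTP$ theories is witnessed by NIP formulas \cite{Chernikov}. Theorems \ref{ThmB} and \ref{ThmC} cover imprimitive structures, but we do not list those.

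Chapter \ref{ChapGen} develops rank independence and a way of duplicating tuples. Chapter \ref{ChapAmal} proves Theorems \ref{ThmB} and \ref{ThmC}. To apply them to primitive structures we need to know that these have rank 1. Simon asked whether this is so \cite[Question 7.2]{Simon}, and Chapter \ref{ChapRank} supplies the proof. Chapter \ref{ChapPrim} completes the classification.

\chapter{General Results on Binary Homogeneous Structures}\label{ChapGen}

Nothing in this chapter uses $\NTP$ or primitivity. Throughout, $M$ is a binary homogeneous structure, $B,C,D,W$ are finite sets, and lower-case letters denote finite tuples. We identify a type over a finite set with its set of realisations.

The \emph{colour} of a pair of tuples $(y,y')$ is $\tp(yy')$. Tuples of given lengths have finitely many colours. An \emph{$e$-clique} is a sequence $(y_i)$ in which $(y_i,y_j)$ has colour $e$ whenever $i<j$. We constantly use the following consequence of binarity: \emph{the type over $B$ of a family of tuples is determined by their separate types over $B$ and the colours of their pairs.}

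\section{Rank}

We use the rank of \cite[Section 2.3]{Simon}, which is thorn-rank. It is defined on $M^{\mathrm{eq}}$, and algebraic closure is taken there unless we say otherwise. The finiteness below is \cite[Lemma 7.1]{Simon}, and the rest comes from the section just cited.

\begin{theorem}\label{ThmRank}
In a binary homogeneous structure the following hold.
\begin{enumerate}
\item The rank $\rk(a/B)$ is a natural number. It does not increase when $B$ grows, and it is $0$ exactly when $a\in\acl(B)$. The rank of a $B$-definable set is the largest rank over $B$ of its elements.
\item $\rk(ab/B)=\rk(a/Bb)+\rk(b/B)$.
\item Write $a\ind_B b$ if $\rk(a/Bb)=\rk(a/B)$. This relation is symmetric and transitive, and it implies $\acl(Ba)\cap\acl(Bb)=\acl(B)$.
\item For all $a,b,B$ there is $a'\equiv_B a$ with $a'\ind_B b$.
\item If $\rk(M)=r\geq2$, then some definable subset of $M$ has rank $r-1$.
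\end{enumerate}
\end{theorem}

A family is \emph{independent over $B$} if its rank over $B$ is the sum of the ranks of its members. Additivity gives the following.

\begin{observation}\label{ObsGrowth}
If $a_1,\dots,a_m$ each have rank $\rho$ over $B$, then $\rk(a_1\dots a_m)\leq\rk(B)+m\rho$. If they are independent over $B$, then $\rk(a_1\dots a_m)\geq m\rho$.
\end{observation}

The next result is known for forking in the simple case \cite{KopPrim,KopAll}.

\begin{proposition}\label{PropTrivial}
A family of tuples that is pairwise independent over $W$ is independent over $W$.
\end{proposition}
\begin{proof}
Call a family a \emph{circuit} if it is dependent over $W$ and its proper subfamilies are independent. Suppose that $x,b_1,\dots,b_k$ is a circuit with $k\geq2$, and put $b=b_1\dots b_k$. Then $x$ and $b$ are dependent over $W$.

\begin{claim}\label{ClaimGrow}
There is a larger circuit made of conjugates of the $b_i$.
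\end{claim}
\begin{proof}
Take many copies $b^1,b^2,\dots$ of $b$ over $Wx$, independent over $Wx$. As $\rk(b/Wx)<\rk(b/W)$, the tuples $b^t_i$ form a dependent family over $W$. Let $E$ be a circuit among them.

Suppose that $E$ meets some copy in a nonempty proper part $E_0$. Then $E_0\ind_W x$ and $E_0\ind_{Wx}E\setminus E_0$, so $E_0\ind_W E\setminus E_0$. Both parts are independent, hence so is $E$, a contradiction. Thus $E$ consists of whole copies, and there are at least two of them. So $|E|\geq2k>k+1$.
\end{proof}

\begin{claim}\label{ClaimBound}
The number $k$ is at most the number of colours of pairs of tuples of the same length as $x$.
\end{claim}
\begin{proof}
Replace $b_1$ by a long sequence of independent copies over $Wb_2\dots b_k$. Then replace $b_2$ by a long sequence of independent copies over everything else, and so on. We obtain tuples $b_i^t$, independent over $W$, such that $b^s=b_1^{s_1}\dots b_k^{s_k}$ has the type of $b$ over $W$ for every $s$. Choose $x^s$ with $x^sb^s\equiv_W xb$, independent over $Wb^s$ from all the $b_i^t$ and from the $x^{s'}$ already chosen.

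Fix $m>\rk(Wb)$. By the product Ramsey theorem \cite{GRS}, we may assume that the upper indices range over $\{0,\dots,m\}$ and that:
\begin{itemize}
\item the colour of $(x^s,x^{s'})$ depends only on how $s_i$ compares with $s'_i$ for each $i$;
\item the colour of $(x^s,b_i^t)$ depends only on $i$ and on how $s_i$ compares with $t$;
\item the colour of $(b_i^t,b_i^{t'})$ depends only on $i$ and on how $t$ compares with $t'$.
\end{itemize}
For $1\leq j\leq k$ and $1\leq t\leq m$, let $x_j^t=x^s$, where $s=(t,\dots,t,0,\dots,0)$ has $j$ entries equal to $t$. Each sequence $(x_j^t)_t$ is a clique. If the claim fails, there are $j<l$ for which these cliques have the same colour. Then the sequences
\[
(x_j^t\,b_1^t\dots b_j^t)_{1\leq t\leq m}\qquad\text{and}\qquad (x_l^t\,b_1^t\dots b_j^t)_{1\leq t\leq m}
\]
have the same type, and so the same rank.

Put $\rho=\rk(b_1\dots b_j/W)$. Each term of the first sequence has rank $\rho+\rk(x/Wb)$ over $Wb^0_{j+1}\dots b^0_k$. The terms of the second are independent over $Wb^0_{l+1}\dots b^0_k$. They have rank $\rho+\rk(x/W)$ over this set, because $x,b_1,\dots,b_j,b_{l+1},\dots,b_k$ is a proper part of the circuit. Since $\rk(x/Wb)<\rk(x/W)$, Observation \ref{ObsGrowth} gives $m\leq\rk(Wb)$, a contradiction.
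\end{proof}

Iterating Claim \ref{ClaimGrow} gives arbitrarily large circuits of tuples of bounded length. This contradicts Claim \ref{ClaimBound}.
\end{proof}

\section{Twins}

\begin{definition}
Let $Y$ be a type over $B$. A \emph{generic extension} of $Y$ is a type over a finite $C\supseteq B$ which extends $Y$ and has the same rank. A colour $\tau$ is a \emph{twin colour} of $Y$ if every generic extension contains a pair of colour $\tau$ that is independent over its base. We call $Y$ \emph{settled} if every pair in $Y$ that is independent over $B$ has a twin colour.
\end{definition}

Let $\tau$ be a twin colour of $Y$, let $y\in Y$, and suppose that $y\ind_B D$. Then there is $y'\equiv_{BD}y$ such that $y'\ind_B Dy$ and $(y,y')$ has colour $\tau$. We call $y'$ a \emph{twin of $y$ over $D$}. Adding a twin of one member of an independent family over the other members keeps the family independent.

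Twin colours are closed under reversal, and twin colours of $Y$ are twin colours of its generic extensions. It follows that generic extensions of settled types are settled.

\begin{lemma}\label{LemSettled}
Every type has a twin colour and a settled generic extension.
\end{lemma}
\begin{proof}
For each colour $\tau$ that is not a twin colour of $Y$, choose a generic extension $X_\tau$, over $C_\tau$, with no independent pair of colour $\tau$. Fix $y\in Y$. After conjugating, we may assume that $y$ lies in every $X_\tau$ and that the $C_\tau$ are independent over $By$. Let $C$ be the union of $B$ and the $C_\tau$. Then $y\ind_B C$, and $\tp(y/C)$ is a generic extension of $Y$ and of each $X_\tau$. It contains independent pairs, and all of them have twin colours of $Y$.
\end{proof}

Let $X$ be a generic extension of $Y$ over $C$. A \emph{twin edge} of $X$ is a pair in $X$ whose colour is a twin colour of $Y$. Such a pair is independent over $C$, since its colour determines its type over $C$. The twin edges form the \emph{twin graph} of $X$.

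\begin{lemma}\label{LemConnected}
The twin graph of $X$ has finitely many components. If $X$ contains arbitrarily long $e$-cliques, then the ends of every pair of colour $e$ in $X$ lie in the same component.
\end{lemma}
\begin{proof}
Lying in the same component is a $C$-definable equivalence relation. If $(y,y')$ is a twin edge, then its component, regarded as an imaginary, lies in $\acl(Cy)\cap\acl(Cy')=\acl(C)$. So there are finitely many components. A long enough $e$-clique has two members in one component, and all pairs of colour $e$ in $X$ are conjugate over $C$.
\end{proof}

\begin{observation}\label{ObsStable}
Let $R$ be a stable relation definable over $B$, and let $v,v'$ lie in the same component of the twin graph of a type over $B$. If $y\ind_B vv'$, then $R(y,v)$ is equivalent to $R(y,v')$.
\end{observation}
\begin{proof}
Choose a path from $v$ to $v'$ that is independent from $y$ over $Bvv'$, and hence over $B$. This reduces us to the case where $(v,v')$ is a twin edge, say of colour $\tau$, and $y,v,v'$ are independent.

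Add twins of $v$ before it and twins of $v'$ after it, each taken over all the other tuples. This extends $(v,v')$ to a $\tau$-clique, as long as we like in both directions. If $R(y,v)$ and $R(y,v')$ differ, then $R(y,\cdot)$ changes value exactly once along the clique, in the middle. All $\tau$-cliques of a given length in the type are conjugate over $B$. So every initial segment of such a clique is cut out by some instance of $R$ or of its negation, and $R$ has the order property.
\end{proof}

\chapter{Amalgamation in Binary NTP$_2$ Structures}\label{ChapAmal}

We prove Theorem \ref{ThmB} and deduce Theorem \ref{ThmC}. An instance of the independence property will be moved into a pair of settled types. There, twins provide the consistent paths of a $\TP$ array.

\section{The proof}

Fix $B,p,q$, write $R=R_{p,q}$, and suppose that $R$ has the independence property. A \emph{shattering pair} is a pair $(Y,U)$ of types over a finite $C\supseteq B$ such that $R$ has the independence property on $Y\times U$. Shattering pairs exist because there are finitely many types over $B$ in the relevant variables.

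A shattering pair is \emph{minimal} if $\rk(Y)+\rk(U)$ is as small as possible. A shattering pair that extends a minimal one is again minimal, and both extensions are generic. On $Y\times U$ the truth of $R$ depends only on the colour.

\begin{lemma}\label{LemPatterns}
Let $(Y,U)$ be a minimal shattering pair over $C$. There are colours $e,f,\alpha,\beta$ such that:
\begin{enumerate}
\item on $Y\times U$, pairs of colour $\alpha$ satisfy $R$ and pairs of colour $\beta$ do not;
\item every finite matrix with entries $\alpha,\beta$ is the matrix of colours between an $e$-clique in $Y$ and an $f$-clique in $U$;
\item any such pair of cliques is an independent family over $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every finite bipartite graph is realised by $R$ on $Y\times U$. Finite ordered bipartite graphs form a Ramsey class \cite{NR}. So each of them has a realisation in which the colour of a pair depends only on whether it lies in the first part, lies in the second part, is an edge, or is a non-edge. There are finitely many choices for these four colours, so one choice works for all graphs. This gives (1) and (2).

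Fix $y_0\in Y$. Let $Y_1$ consist of the elements of $Y$ to which $y_0$ has colour $e$, and $U_1$ of the elements of $U$ to which it has colour $\alpha$. These are types over $Cy_0$. Applying (2) to matrices whose first row is constantly $\alpha$ shows that $(Y_1,U_1)$ is a shattering pair. By minimality, pairs of colours $e$ and $\alpha$ are independent over $C$. The same argument applies to $\beta$ and $f$. Now (3) follows from Proposition \ref{PropTrivial}.
\end{proof}

\begin{lemma}\label{LemLocal}
Every minimal shattering pair $(Y,U)$ extends to a shattering pair whose first type is settled.
\end{lemma}
\begin{proof}
Let $C$ be the base, and take $e$ from Lemma \ref{LemPatterns}. Call pairs $(y_1,y_1'),\dots,(y_m,y_m')$ in $Y$ \emph{aligned} if, for $i<j$, each member of the $i$th pair has colour $e$ to each member of the $j$th.

\begin{claim}\label{ClaimEdges}
For every $m$ there are aligned twin edges $(y_1,y_1'),\dots,(y_m,y_m')$ and $u\in U$ such that $R(y_i,u)$ and $\neg R(y_i',u)$ for all $i$.
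\end{claim}
\begin{proof}
By Lemma \ref{LemPatterns}, there is an $e$-clique $y_1,y_1',\dots,y_m,y_m'$ with such a $u$. We replace its pairs by twin edges one at a time, keeping $u$ fixed.

Suppose that the first $i-1$ pairs have been replaced. Let $D$ consist of $C$ and all pairs except the $i$th, and let $X=\tp(y_i/D)$. Then $y_i'\in X$.

We check that $X$ is a generic extension of $Y$ containing arbitrarily long $e$-cliques. Take an $e$-clique in $Y$ consisting of $i-1$ terms, then a long block, then $2(m-i)$ further terms. It is independent over $C$. Add a twin of each of the first $i-1$ terms over all the other tuples, using the colours of the twin edges already chosen. The tuples outside the block now have the same type over $C$ as the pairs in $D$. An automorphism carrying them to those pairs carries the block into $X$, and the block is independent from $D$ over $C$.

By Lemma \ref{LemConnected}, there is a path from $y_i$ to $y_i'$ in the twin graph of $X$. Along some edge of this path, $R(\cdot,u)$ changes from true to false. Take that edge as the new $i$th pair. Since it lies in $X$, the pairs are still aligned.
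\end{proof}

By Lemma \ref{LemSettled}, fix a settled generic extension $Y^0$ of $Y$, over $C^0$. Enumerate $C^0$ as a tuple. Take twin edges and $u$ as in Claim \ref{ClaimEdges}. A \emph{transversal} is a choice of one end from each edge.

\begin{claim}\label{ClaimBases}
There are $C_1,\dots,C_m$ such that $C_iy_i\equiv_C C^0y$ for $y\in Y^0$, and all transversals have the same type over $C_1\cup\dots\cup C_m$.
\end{claim}
\begin{proof}
Start with an $e$-clique $z_1,\dots,z_m$ in $Y$. Choose $C_i$ with $C_iz_i\equiv_C C^0y$, independent over $Cz_i$ from everything chosen so far. As $Y^0$ is a generic extension, the $z_i$ and the $C_i$ together form an independent family over $C$.

For $i=1,\dots,m$, add a twin $z_i'$ of $z_i$ over all the other tuples, giving $(z_i,z_i')$ the colour of $(y_i,y_i')$. All transversals of the new pairs have the same type over the union of the $C_i$. The new pairs have the same colours as the given ones, so an automorphism over $C$ takes them to the given ones.
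\end{proof}

For $S\subseteq\{1,\dots,m\}$, consider the transversal that picks $y_i$ for $i\in S$ and $y_i'$ otherwise. Move it to $(y_1,\dots,y_m)$ by an automorphism fixing every $C_i$, and let $u_S$ be the image of $u$. Then
\[
u_S\equiv_{C_i}u\quad\text{for all } i,\qquad\qquad R(y_i,u_S)\iff i\in S.
\]

Fix $k$. If $m$ is large, there are $2^k$ indices $i$ for which $\tp(C_iu/C)$ is the same. Name them $i(T)$, for $T\subseteq\{1,\dots,k\}$. Among the $u_S$, choose $v_1,\dots,v_k$ such that $R(y_{i(T)},v_j)$ holds exactly when $j\in T$.

By binarity, $\tp(C_{i(T)}v_1\dots v_k/C)$ does not depend on $T$. So there is an automorphism fixing $Cv_1\dots v_k$ and taking $C_{i(T)}$ to $C_{i(\varnothing)}$. It takes $y_{i(T)}$ into the copy of $Y^0$ over $C_{i(\varnothing)}$. This copy therefore shatters $v_1,\dots,v_k$, which all have the same type over $C_{i(\varnothing)}$.

We have shown that $Y^0$ shatters a $k$-element subset of some extension of $U$ to $C^0$. There are finitely many such extensions, so one of them works for every $k$.
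\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Apply Lemma \ref{LemLocal} to a minimal shattering pair, and then apply it again with the two sides exchanged. The second step replaces the first type by a generic extension, which is still settled. We obtain a minimal shattering pair $(Y,U)$, over some $C\supseteq B$, with both types settled. Take $e,f,\alpha,\beta$ from Lemma \ref{LemPatterns}. Then $e$ is a twin colour of $Y$ and $f$ is a twin colour of $U$.

By that lemma and compactness, there are an $e$-clique $(y_{ij})$ in $Y$ and an $f$-clique $(u_{ij})$ in $U$, both indexed by $\omega\times\omega$ in lexicographic order, such that $(y_{ij},u_{i'j'})$ has colour $\beta$ if $i=i'$ and $j\neq j'$, and colour $\alpha$ otherwise. Let $\varphi(x;y,u)$ be the $C$-definable relation
\[
p(x,y)\ \wedge\ q(x,u)\ \wedge\ x\ind_B Cy\ \wedge\ x\ind_B Cu.
\]
We show that the parameters $y_{ij}u_{ij}$ witness $\TP$ for $\varphi$.

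\emph{The rows are pairwise inconsistent.} Suppose that $x$ satisfies both $\varphi(x;y_{ij},u_{ij})$ and $\varphi(x;y_{ij'},u_{ij'})$, where $j\neq j'$. Then $x,y_{ij},u_{ij'}$ are pairwise independent over $C$, hence independent by Proposition \ref{PropTrivial}. Also $x\ind_B C$, so $x\ind_B y_{ij}u_{ij'}$. Thus $x$ witnesses $R(y_{ij},u_{ij'})$. This is impossible, as the pair has colour $\beta$.

\emph{The paths are consistent.} Finitely many entries from different rows consist of an $e$-clique in $Y$ and an $f$-clique in $U$, with all colours between them equal to $\alpha$. This determines their type over $C$, so it is enough to find one such configuration with a solution.

Take $(y,u)\in Y\times U$ of colour $\alpha$ and a witness $x$ for $R(y,u)$. Move $x$ over $Byu$ so that $x\ind_B Cyu$. Then $\varphi(x;y,u)$ holds, and $x,y,u$ are independent over $C$. Extend $y$ to an $e$-clique by repeatedly adding a twin of the last term over all the other tuples. Then extend $u$ to an $f$-clique in the same way. Twins keep the type over $Cx$, so $x$ satisfies all the required instances of $\varphi$.

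Hence $M$ has $\TP$, contrary to hypothesis.
\end{proof}

\section{Simplicity}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Simple theories are $\NTP$ and lack the strict order property. Conversely, suppose that $M$ has these two properties. By Theorem \ref{ThmB} and Shelah's theorem, every relation $R_{p,q}$ is stable.

We show that if $x\ind_B a$, then $p=\tp(xa/B)$ gives a formula $p(x,a)$ that does not divide over $B$. This suffices. Indeed, given $x$ and any set $A$ in any model of the theory, choose a finite $B\subseteq A$ minimising $\rk(x/B)$. Then $\tp(x/A)$ does not divide over $B$, so dividing has local character.

Let $(a_i)$ be a $B$-indiscernible sequence in $\tp(a/B)$. Choose $k$ minimising $\rk(a_k/Ba_0\dots a_{k-1})$, and put $C=Ba_0\dots a_{k-1}$. The tail starting at $a_k$ is indiscernible and independent over $C$. Rename it $a_1,a_2,\dots$. Extend $p$ to a type $p'$ over $C$ such that $p'(x,a_1)$ implies $x\ind_B Ca_1$. It is enough to find, for each $j$, some $x\ind_C a_1\dots a_j$ satisfying $p'(x,a_i)$ for all $i\leq j$.

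Suppose that $x$ works for $j$. We may assume that $x,a_1,\dots,a_{j+1}$ are independent over $C$. Put $y=a_1\dots a_j$, and let $R$ be the relation over $C$ associated with $\tp(xy/C)$ and $p'$. Let $u$ be a twin of $a_1$ over $xa_2\dots a_{j+1}$, with respect to $\tp(a_1/C)$. Then $x$ witnesses $R(y,u)$, and $y\ind_C ua_{j+1}$.

By Lemma \ref{LemConnected}, $a_1$ and $a_{j+1}$ lie in the same component of the twin graph. Hence so do $u$ and $a_{j+1}$. Observation \ref{ObsStable} gives $R(y,a_{j+1})$, and any witness to this works for $j+1$.
\end{proof}

\chapter{The Rank of Primitive Binary Homogeneous Structures}\label{ChapRank}

In this chapter $M$ is an infinite primitive binary homogeneous structure, and lower-case letters denote single points. We do not assume $\NTP$. Our aim is the following.

\begin{theorem}\label{ThmRankOne}
The rank of $M$ is 1. Every finite set of points is independent, and $\age(M)$ has strong amalgamation.
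\end{theorem}

As in Aranda's treatment of simple 3-graphs \cite{Aranda}, we show that a higher rank would produce an incidence geometry that cannot be binary homogeneous.

\section{Planes}

Suppose that $r=\rk(M)\geq2$. Call two distinct points \emph{adjacent} if they are dependent over $\varnothing$, and let $\Gamma(a)$ be the set of points adjacent to $a$. It has rank at most $r-1$. Call a definable set \emph{large} if its rank is at least $r-1$, and \emph{small} otherwise. A \emph{plane} is a large definable set of pairwise adjacent points that is maximal among such sets. Planes have rank $r-1$, and we regard them as imaginaries.

\begin{observation}\label{ObsCommon}
If $x,y$ are distinct and non-adjacent, then $\Gamma(x)\cap\Gamma(y)$ is small. A point adjacent to a large subset of a plane belongs to that plane.
\end{observation}
\begin{proof}
For a common neighbour $z$ we have $\rk(xyz)\leq r+2(r-1)$ and $\rk(xy)=2r$, so $\rk(z/xy)\leq r-2$. Consequently, a point adjacent to a large subset of a plane is equal or adjacent to every point of the plane.
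\end{proof}

\begin{lemma}\label{LemPlanes}
\begin{enumerate}
\item Planes exist.
\item Two points $a,b$ of a plane with $\rk(ab)=2r-1$ lie in no other plane. We write $\pi(a,b)$ for this plane.
\item If $\pi$ is a plane and $a\in\pi$, then $\pi\in\acl(a)$, $\rk(\pi)=1$ and $\rk(a/\pi)=r-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\rk(ab)=2r-1$ and that $P=\Gamma(a)\cap\Gamma(b)$ is large. We show that $a,b$ lie in exactly one plane, which gives (2).

Let $u,u'\in P$ satisfy $\rk(uu'/ab)=2(r-1)$, so that $\rk(abuu')=4r-3$. If $u,u'$ were non-adjacent, Observation \ref{ObsCommon} would bound this rank by $2r+2(r-2)=4r-4$. So every $u\in P$ with $\rk(u/ab)=r-1$ is adjacent to all of $P$ except a small set.

Let $\pi$ be the set of points adjacent to a large subset of $P$. It is definable over $ab$, and contains $a$, $b$ and every $u$ as above. By Observation \ref{ObsCommon}, each $x\in\pi$ is equal or adjacent to every such $u$, so it is adjacent to all of $P$ except a small set. Any two points of $\pi$ thus have a large common neighbourhood, and are adjacent. Finally, any large definable set of pairwise adjacent points containing $a,b$ lies in $P\cup\{a,b\}$, and hence in $\pi$. So $\pi$ is the unique plane through $a,b$.

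For (1), take a type of rank $r-1$ over a finite set $W$. By Ramsey's theorem it contains an infinite sequence of constant colour that is independent over $W$. This sequence is dependent over $\varnothing$ by Observation \ref{ObsGrowth}, so its terms are pairwise adjacent by Proposition \ref{PropTrivial}. Its first two terms $a,b$ have $\rk(ab)=2r-1$, and the third shows that $\Gamma(a)\cap\Gamma(b)$ is large.

For (3), choose $u\in\pi$ with $\rk(u/a\pi)=r-1$. Then $\rk(u/a)=r-1$ and $\pi=\pi(a,u)$, so
\[
\rk(\pi/a)=\rk(u/a)-\rk(u/a\pi)=0.
\]
Thus $\rk(\pi)=r-\rk(a/\pi)$ for every $a\in\pi$. Taking $a=u$ gives $\rk(\pi)=1$, and the last assertion follows.
\end{proof}

\section{The nonexistence of planes}

\begin{proof}[Proof of Theorem \ref{ThmRankOne}]
Suppose that $r\geq2$. Fix an orbit of pairs $(x,\pi)$, where $\pi$ is a plane and $x\in\pi$. Say that $\pi$ is a plane \emph{at} $x$ if $(x,\pi)$ lies in this orbit. There are at least two planes at every point. Otherwise, having the same plane would be an invariant equivalence relation with classes of rank $r-1$, contradicting primitivity.

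Let $\pi_1\neq\pi'$ be planes at a point $b$. Choose $a$ such that $\pi_1$ is a plane at $a$ and $\rk(a/b\pi_1)=r-1$. Choose $c$ with $(c,b,\pi')\equiv(a,b,\pi_1)$ and $\rk(c/ab\pi')=r-1$. If $a,c$ were adjacent, then $a$ would be adjacent to a large subset of $\pi'$. It would follow that $a\in\pi'$ and $\pi'=\pi(a,b)=\pi_1$. Hence $a\ind c$.

Let $\pi_2\neq\pi_1$ be another plane at $a$.

\begin{claim}
Some automorphism fixes $a$, $c$ and $\pi'$, and takes $\pi_1$ to $\pi_2$.
\end{claim}
\begin{proof}
Choose $c'\in\pi'$ with $\rk(c'/ac\pi')=r-1$. Then $\pi'=\pi(c,c')$ and $cc'\ind a$. Let $g$ be an automorphism fixing $a$ with $g(\pi_2)=\pi_1$. By composing it with an automorphism fixing $a$ and $\pi_1$, we may assume that $g(cc')\ind_a cc'$. Then $W=\{c,c',g(c),g(c')\}$ is independent from $a$, so $\rk(a/\pi_1W)=r-1$.

Let $a_1$ be an independent copy of $a$ over $\pi_1W$, and put $a_2=g^{-1}(a_1)$. Then $\pi_i=\pi(a,a_i)$ for $i=1,2$. Both $a_1$ and $a_2$ have the same type as $a$ over $cc'$, and $(a,a_1)$ has the same colour as $(a,a_2)$. So an automorphism fixes $a,c,c'$ and takes $a_1$ to $a_2$.
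\end{proof}

Let $b_2$ be the image of $b$ under this automorphism. Then
\[
\pi(a,b)=\pi_1\neq\pi_2=\pi(a,b_2),\qquad\pi(c,b)=\pi'=\pi(c,b_2).
\]
However, $(a,b)$, $(c,b)$, $(a,b_2)$ and $(c,b_2)$ all have the same colour. So $(a,b,b_2)$ and $(c,b,b_2)$ have the same type, a contradiction. Therefore $r=1$.

By transitivity, the finite sets $\acl(a)\cap M$ all have the same size, so they partition $M$. By primitivity they are singletons. Distinct points are therefore independent, and Proposition \ref{PropTrivial} shows that every finite set of points is independent. In particular no point outside a finite set is algebraic over it, which gives strong amalgamation.
\end{proof}

\chapter{The Primitive Case}\label{ChapPrim}

We now prove Theorem \ref{ThmA}. Let $M$ be an infinite primitive binary homogeneous structure. By Theorem \ref{ThmRankOne}, two tuples are independent over $\varnothing$ exactly when they are disjoint.

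\section{The core}

\begin{definition}
Edge colours $\alpha,\beta$ are \emph{interchangeable} if $\age(M)$ is closed under changing the colour of one pair from $\alpha$ to $\beta$, and from $\beta$ to $\alpha$. (The opposite pair is changed accordingly.) This is an equivalence relation compatible with reversal. The \emph{core} of $M$ is the reduct with one binary relation for each equivalence class.
\end{definition}

\begin{proposition}\label{PropCore}
The core $N$ of $M$ is primitive and homogeneous, and $M$ is a random colouring of $N$. If $M$ is $\NTP$, then $N$ is NIP.
\end{proposition}
\begin{proof}
Let $\Theta$ be the set of edge colours of $M$. Changing one edge at a time, we see that every $\Theta$-labelling of a member of $\age(N)$ lies in $\age(M)$.

Given a finite $A\subseteq N$ and an extension of it in $\age(N)$, label the extension so that $A$ keeps its colours from $M$. It then embeds in $M$ over $A$. So $N$ is homogeneous. It is primitive because $\aut(M)\subseteq\aut(N)$, and it has strong amalgamation by Theorem \ref{ThmRankOne}. By Fra\"iss\'e's theorem, $M\cong N[\Theta]$.

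Take $B=\varnothing$ and single variables $y,u$ in Theorem \ref{ThmB}. Then $R_{p,q}(y,u)$ says that some tuple avoiding $y$ and $u$ has the prescribed colours to both. Two edge colours are therefore interchangeable exactly when they satisfy the same relations $R_{p,q}$. There are finitely many colours, so each relation of $N$ is a Boolean combination of equality and finitely many $R_{p,q}$. If $M$ is $\NTP$, these are all NIP. As $N$ eliminates quantifiers, it is NIP.
\end{proof}

\section{Random colourings}

Now let $N$ be any infinite primitive binary homogeneous structure, and let $M=N[\Theta]$. The reduct of $M$ obtained by replacing each label with the colour below it is a copy of $N$. For a complete type $p$ of $M$, let $p_0$ be its restriction to this reduct, including equalities.

\begin{lemma}\label{LemDividing}
Let $p(x,z)$ be a complete type of $M$, and let $(a_i)$ be an indiscernible sequence in its restriction to $z$. For each $m$, the set $\{p(x,a_i):i\leq m\}$ is consistent if and only if $\{p_0(x,a_i):i\leq m\}$ is.
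\end{lemma}
\begin{proof}
We may assume that $m\geq1$. Let $x$ satisfy the second set. By indiscernibility, a point occurring in two of the $a_i$ occurs in all of them, in the same positions. Any coordinate of $x$ that $p$ identifies with a coordinate of $z$ is such a point, and its colours to the $a_i$ are already as $p$ requires.

The other coordinates of $x$ lie outside all the $a_i$ with $i\leq m$. Relabel the edges at these coordinates as $p$ prescribes. The prescriptions for different $i$ agree on shared points. The result lies in $\age(M)$, so it embeds in $M$ over $a_0\dots a_m$.
\end{proof}

\begin{proposition}\label{PropConverse}
The structure $M=N[\Theta]$ is primitive. If $N$ is NIP, then $M$ is $\NTP$ and its core is $N$.
\end{proposition}
\begin{proof}
Let $E$ be an invariant equivalence relation on $M$ other than equality. Its classes are infinite, by strong amalgamation. So an edge inside a class belongs to a triangle inside that class. Relabel this edge by any element of $\Theta$ over the same colour of $N$. The other two edges show that it still lies in $E$. Thus $E$ is definable in $N$, and is universal.

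Suppose that $N$ is NIP and $M$ has $\TP$. We may take the witnessing array to be mutually indiscernible \cite{Chernikov}. Choose a solution of its first column, and keep infinitely many rows over whose first entries this solution has the same type. This replaces the formula by a complete type $p$. By Lemma \ref{LemDividing}, the same array witnesses $\TP$ for $p_0$. This is impossible, since NIP structures are $\NTP$.

Labels over the same colour of $N$ are interchangeable. If labels over different colours were interchangeable, those two colours would be interchangeable in $N$. Adding twins at both ends of an edge gives arbitrarily large complete bipartite graphs in one of the two colours. These could then be recoloured arbitrarily, giving the independence property in $N$. So the core of $M$ is $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
The equivalence and the uniqueness follow from Propositions \ref{PropCore} and \ref{PropConverse}. The core has rank 1 by Theorem \ref{ThmRankOne}.

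Fix a finite binary language. It bounds the number of edge colours, and hence the number of types of 4-tuples in the core. By Theorem \ref{ThmSimon}, there are finitely many possible cores up to bi-definability. Each has finitely many random colourings with a bounded number of colours. In each of these there are finitely many ways to interpret the symbols of the language.
\end{proof}

Lemma \ref{LemDividing} also shows that $p(x,a)$ divides along a sequence exactly when $p_0(x,a)$ does. Since $p_0$ is a formula of the core, we obtain the following.

\begin{corollary}
In an infinite primitive binary homogeneous $\NTP$ structure, every type that divides contains an instance of a NIP formula that divides.
\end{corollary}

We finish by placing the earlier classifications within the list.

\begin{theorem}
The infinite primitive binary homogeneous $\NTP$ structures are the following.
\begin{enumerate}
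\item NIP structures:
\begin{enumerate}
\item the pure set, which is the only stable one;
\item the primitive binary homogeneous structures among the unstable structures of Theorem \ref{ThmSimon}.
\end{enumerate}
\item Structures with the independence property:
\begin{enumerate}
\item the random colourings of the pure set with at least two edge colours, which are simple;
\item the random colourings of the structures in (1b) in which some colour is subdivided, which have the strict order property.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{ThmA}, such a structure is $N[\Theta]$ with $N$ primitive, NIP and of rank 1. As in the proof of Proposition \ref{PropConverse}, it has the independence property exactly when some colour of $N$ is subdivided.

If $N$ is stable, its twin graph is connected by primitivity. Observation \ref{ObsStable} then shows that each point has the same colour to all other points, so $N$ is a pure set. In this case Lemma \ref{LemDividing} shows that dividing in $N[\Theta]$ arises only from equalities, so $N[\Theta]$ is simple.

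If $N$ is unstable, it has the strict order property by Shelah's theorem, and so does $N[\Theta]$.
\end{proof}

\end{document}
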